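# Fast and Balanced Social Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much welfare is lost when exploration must be induced by public information alone? Myopic agents with heterogeneous tastes choose among any number of actions with continuous, possibly correlated values. Each choice generates a Gaussian signal about the chosen action. We solve a patient designer's problem to first order. Over $T$ periods, a planner who observes tastes and dictates choices has minimal Bayes regret $(\frac38+o(1))\sigma^2D\log^2T$, where $\sigma^2$ is the signal variance and $D$ is an explicit functional of the prior. If every action attracts some agents at the prior, the best public information policy has $\kappa+o(1)$ times this regret. The constant $\kappa$ is universal: it does not depend on the number of actions, the prior, the taste density or the noise level. It is determined by a persuasion problem with no parameters, and $2.22<\kappa<2.91$. By contrast, full transparency has linear regret, and silence followed by transparency has regret at least of order $T^{1/3}$.

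## 1. Introduction

A society that learns from its own choices can go wrong in two ways. It can learn slowly, so that many people choose poorly in the meantime. Or it can drop an action that would have suited some of them, and never find out. Koh and Li (2026) describe this as a tension between *speed* and *balance*. With two actions and binary values, they characterize when public information can make the second error unlikely. Their remedies slow learning down, and their main criterion does not charge for the delay. They leave two questions open. How should a designer weigh the two errors? And what happens when values are not binary?

We answer both questions for a patient designer with Gaussian signals. We keep their agents, tastes and public messages, and allow many actions with a continuum of values. The criterion is expected welfare loss, or *regret*, which counts both errors. We compare three regimes:

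1. **Transparency.** All signals are published, possibly after an initial period of silence.
2. **Public information design.** The designer may say anything about past signals, but every later agent hears it. A platform's public ratings are an example.
3. **First best.** A planner observes each agent's taste and assigns her an action.

**What is the price of public information?** Theorem 1 gives the exact leading term of optimal regret in the last two regimes. Both are of order $\log^2T$, and their ratio tends to a universal constant $\kappa$ between 2 and 3. So a designer with no transfers, no private messages and no knowledge of individual tastes gets within a factor of three of the first best. No such designer gets within a factor of two.

The loss comes from *borderline* actions, which almost nobody should choose. One third of first-best regret is spent estimating actions that are barely worth offering. The other two thirds are spent verifying that actions are barely not worth offering. Public information adds nothing to the first cost. It multiplies the second, because agents keep trying an action that the designer suspects is useless only if she pools it with better ones. Near the borderline every environment looks the same after rescaling, and so the multiplier is universal.

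**What does an optimal policy look like?** It publishes all signals about actions whose status is clear and puts borderline actions on *probation*. During probation the designer announces roughly how far an action is from the borderline. She withholds the direction until the evidence is decisive.

**Do simpler policies suffice?** In the binary model, silence followed by full disclosure is approximately optimal for long-run efficiency. In our model it has polynomial regret, however the length of the silence is chosen (Proposition 2).

### 1.1 Related literature

**Myopic bandits.** Banihashem, Hajiaghayi, Shin and Slivkins (2023) and Slivkins, Xu and Zuo (2025) study failures of greedy learning. Bastani, Bayati and Khosravi (2021) show that sufficiently diverse agents can prevent such failures. The closest paper is Koh and Li (2026), where diversity is bounded. The framework, the static balance condition and the opening period of silence come from their paper.

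**Incentivized exploration.** Kremer, Mansour and Perry (2014), Mansour, Slivkins and Syrgkanis (2020), Immorlica, Mao, Slivkins and Wu (2019) and Sellke and Slivkins (2020) induce exploration with private recommendations. Immorlica, Mao, Slivkins and Wu (2018) show different subsets of the data to different agents. These policies rely on later agents not seeing everything that earlier agents were told. Che and Hörner (2015) also study public recommendations, for a single product. We know of no earlier sharp regret characterization for public messages with several uncertain actions. Our decoys adapt the hidden exploration of Mansour, Slivkins and Syrgkanis, which conceals a rare event inside a likelier one.

**Regret and persuasion.** Lai (1987) found the $\log^2T$ Bayes regret of the classical bandit. Our verification bound uses the change of measure of Lai and Robbins (1985). Our estimation cost is of the kind that Goldenshluger and Zeevi (2009) identify in bandits with covariates. The problem defining $\kappa$ is a dynamic form of Bayesian persuasion (Kamenica and Gentzkow, 2011), and we bound it with dual prices as in Kolotilin (2018) and Dworczak and Martini (2019). Arieli, Babichenko, Shaiderman and Shi (2024) study a sender who learns exogenously. Here she learns only from the actions she induces.

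## 2. Model

**Actions and tastes.** There are $K\ge2$ actions. Their values $\theta\in[0,1]^K$ have a prior density $g$ that is continuous and positive on the cube. At each date $t=0,1,\dots$, an agent arrives with a private type $\lambda_t\in[0,\bar\lambda]^K$, where $0<\bar\lambda<1$. Types are i.i.d. and independent of $\theta$. Their law $\nu$ has a density $f$ that is continuous and positive on $[0,\bar\lambda]^K$. Action $i$ pays $\theta_i+\lambda_{it}$.

**Signals.** The $k$th time action $i$ is chosen, the designer observes $\theta_i+\sigma\xi_{ik}$. Here $\sigma>0$, and the $\xi_{ik}$ are independent standard normals, independent of values and types.

**Information policies.** The designer commits to a policy. After each date she sends a message, which may depend on past actions, signals and private randomization. The public history $\mathcal H_t$ contains all actions and messages before date $t$. Agent $t$ maximizes $\mu_{it}+\lambda_{it}$, where $\mu_t=\mathbb E[\theta\mid\mathcal H_t]$.

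**The planner.** The planner instead chooses an assignment $a_t$ of types to actions, using past types, actions, signals and randomization. Every information policy induces such assignments.

**Regret.** The loss from an assignment $a$ is
$$
\ell(\theta,a)=\int\Big[\max_i(\theta_i+\lambda_i)-\theta_{a(\lambda)}-\lambda_{a(\lambda)}\Big]d\nu(\lambda).
$$
Write $\ell_t=\ell(\theta,a_t)$ and $R_T=\mathbb E\sum_{t<T}\ell_t$. Let $R_T^{\rm PUB}$ and $R_T^{\rm FB}$ be the infima of $R_T$ over information policies and over the planner's policies.

**Margins.** The *margin* of action $j$ at $m\in\mathbb R^K$ is
$$
y_j(m)=\bar\lambda+m_j-\max_i m_i .
$$
At belief $m$, action $j$ is chosen with positive probability exactly when $y_j(m)>0$. The prior satisfies *static balance* if $y_j(\mu_0)>0$ for all $j$. Below $\bar\lambda$, the variable $y_j(\theta)$ has a bounded continuous density. With $g=0$ off the cube, its value at zero is
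$$
D_j=\int g(\theta)\Big|_{\theta_j=\max_{i\ne j}\theta_i-\bar\lambda}\,d\theta_{-j}>0 .
$$
Let $D=\sum_jD_j$. For the uniform prior, $D=K(1-\bar\lambda^{K-1})$.

## 3. The price of public information

**What does a signal cost?** The following calculation motivates our main definition. Suppose an action has a small true margin $z$ and a small public margin $\eta>0$. Consider an agent whose taste for it exceeds her taste for the leading action by $\bar\lambda-v$. Between the two, she picks it if $v<\eta$, and she should pick it if $v<z$. The mass of such agents below $v$ is roughly proportional to $v^2$. So the loss per signal generated is
$$
\psi(z,\eta):=\frac1{\eta^2}\int_\eta^z(z-v)\,2v_+\,dv=\frac{z_+^3}{3\eta^2}+\frac{2\eta}3-z .
$$
For $z\ge0$ this equals $(z-\eta)^2(z+2\eta)/(3\eta^2)$. Verifying that a margin $z$ is negative takes a number of signals roughly proportional to $z^{-2}$.

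**Definition 1 (Pooling scheme).** A *scheme* consists of a finite set $\Omega$ with positive weights $\rho$, a function $Z:\Omega\to\mathbb R\setminus\{0\}$, and a finite sequence of successively finer partitions of $\Omega$. Stage $k$ has a duration $d_k\ge0$ and a margin $\eta_k>0$, both constant on the cells of the $k$th partition. We require:

- **Plausibility.** On each stage-$k$ cell with $d_k>0$, the $\rho$-average of $Z$ is at least $\eta_k$.
- **Verification.** $\sum_kd_k\ge Z^{-2}$ wherever $Z<0$.

Define
$$
\mathrm{cost}=\int\sum_kd_k\,\psi(Z,\eta_k)\,d\rho,\qquad M^\pm=\int_{\pm Z>0}\frac{d\rho}{|Z|},
$$
$$
\gamma=\inf\{\mathrm{cost}:M^-=1,\ M^+\le1\},\qquad \kappa=\frac{1+2\gamma}3 .
$$

To read the constraints, superpose the dilations $sZ$ with weight $ds$, for $s>0$. The resulting margins have density $M^-$ on the negative axis and $M^+$ on the positive axis. A continuous prior is locally flat. The designer must verify all negative margins, and she cannot use more positive ones than exist. No primitive of the model appears in $\gamma$.

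**Theorem 1.** *As $T\to\infty$,*
$$
R_T^{\rm FB}=\Big(\frac38+o(1)\Big)\sigma^2D\log^2T .
$$
*If the prior satisfies static balance, then*
$$
R_T^{\rm PUB}=\Big(\frac{1+2\gamma}8+o(1)\Big)\sigma^2D\log^2T ,
$$
*and hence $R_T^{\rm PUB}/R_T^{\rm FB}\to\kappa$.*

**Proposition 1.** *We have $17/6\le\gamma<3.862$, so $20/9\le\kappa<2.91$.*

Theorem 1 also holds for the discounted loss $\mathbb E\sum_t\delta^t\ell_t$ as $\delta\to1$, with $T=1/(1-\delta)$. For the lower bound, apply it at horizon $T/\log T$. For the upper bound, apply it at horizon $2T\log T$, after which the discounted loss is $O(1/T)$.

**The probation policy.** Fix a scheme with $M^-=M^+=1$. Any scheme with $M^-=1$ and $M^+<1$ can be brought to this form by adding a separate positive point with zero durations.

Let $\pi=\rho/\rho(\Omega)$ and $\eta_0=\frac12\int Z\,d\pi$. Group the points of $\Omega$ by the first cell in which they have positive duration. Each group has a positive average, and the remaining points have $Z>0$. Hence $\eta_0>0$.

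For each action, independently, the designer privately draws two *labels* $\omega^-$ and $\omega^+$. The label $\omega^\pm$ has law $\rho/|Z|$ on $\{\pm Z>0\}$. For $u\ne0$, let $\omega(u)$ be the label with the sign of $u$, and let $S(u)=u/Z(\omega(u))$. Put $S(0)=0$. A change of variables gives
$$
\mathbb E\int_{\mathbb R}F\big(\omega(u),S(u)\big)\,du=\int_\Omega\int_0^\infty F(\omega,s)\,ds\,d\rho(\omega)\qquad\text{for all }F\ge0. \tag{1}
$$

Fix a small $\varepsilon>0$ and set
$$
L=\log T,\quad \beta=1+\varepsilon^2,\quad r_0=L^{-1/4},\quad L_r=\log(Tr^4)+L^{2/3},\quad n_r=\frac{2(1+\varepsilon)\sigma^2L_r}{r^2}.
$$
Write $\hat\theta_j$ for the current sample mean of action $j$.

The designer is silent until date $t_0=\lceil L^{7/4}\rceil$. If some action is still unsampled, she stays silent forever. Otherwise action $j$ goes on *probation* if $S(\bar\lambda+\hat\theta_j-\max_i\hat\theta_i)\le r_0$, using its own labels. Every other action is declared *open*, meaning that all its past and future signals are published. For large $T$ the action with the highest sample mean is open. The public *threshold* is $\hat\chi=\max_{i\text{ open}}\hat\theta_i-\bar\lambda$.

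Each action on probation goes through its own sequence of *trials*, starting at scale $r_0$. A trial at scale $r$ freezes the current $\hat\chi$ and has four steps.

1. **Screen.** Wait for $\lceil L^{2/3}/r^2\rceil$ new signals of the action. Let $\hat y$ be their mean minus $\hat\chi$.
2. **Sort.** With probability $1/L$, privately make the trial a *decoy* and draw $\omega$ from $\pi$. Otherwise, if $S(\hat y)>r/\beta$, put $\omega=\omega(\hat y)$. In the remaining case, announce "descend" and begin a new trial at scale $r/\beta$.
3. **Pool.** Announce the successive cells containing $\omega$, waiting for $\lceil n_rd_k\rceil$ new signals after the $k$th. Then announce $\omega$. If $Z(\omega)>0$, wait for $\lceil\varepsilon^{-3}L/r^2\rceil$ further signals.
4. **Decide.** Announce "retrial" and repeat at scale $r$ if the trial is a decoy, or if the sample means from steps 1 and 3 differ by more than $\varepsilon^2r$. Otherwise open the action if $Z(\omega)>0$, and *retire* it if $Z(\omega)<0$.

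An action is also retired when its scale falls below $T^{-1/4}$. Retirement is announced, and nothing further is said about the action. Agents remain free to choose it.

**Proof sketch of Theorem 1.** The full proof is in Appendix B.

*Step 1: Two costs.* Dropping an action with margin $x>0$ costs about $Tx^3$. An action with margin $-x$ therefore needs about $2\sigma^2\log(Tx^4)/x^2$ signals, each of which costs the planner $x$. An action with margin $x$ causes a loss of about $\sigma^2/(tx)$ at date $t$ through estimation error, or $\sigma^2\log(Tx^4)/x$ in total. The first-best constant comes from
$$
\int_{T^{-1/4}}^1\frac{\log(Tx^4)}x\,dx=\frac{L^2}8. \tag{2}
$$

*Step 2: Achievability.* The designer learns a margin approximately long before she has verified it. She can therefore run a pooling scheme as if she knew the margin. Her rare mistakes are much less likely than decoys, so a retrial returns public beliefs almost to where they were.

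*Step 3: Optimality.* Any policy with regret $O(L^2)$ induces an approximate scheme, with time measured in signals. A shadow price on $M^+$ bounds its cost from below.

## 4. The need for balance and design

An *accumulation policy* is silent for a fixed number of periods, then publishes all past and future signals. Full transparency is the case of no silence.

**Proposition 2.** *In each case below there is $c>0$ such that the bound holds for all large $T$.*

1. *If $y_j(\mu_0)<0$ for some $j$, then $R_T^{\rm PUB}\ge cT$.*
2. *Full transparency has $R_T\ge cT$.*
3. *Under static balance, every accumulation policy has $R_T\ge cT^{1/3}$, even if its length is tuned to $T$.*

Apart from priors with $\min_jy_j(\mu_0)=0$, this gives a dichotomy. Either public information comes within the factor $\kappa$ of the first best, or it loses a constant amount per agent.

## 5. Conclusion

A patient designer can obtain both speed and balance from public information, at a universal price. We close with two remarks.

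**1. Where to withhold information.** After a short opening period, an asymptotically optimal policy conceals only the signals of actions that are close to losing their last users. Leading actions can be fully transparent. Indeed, their public estimates locate the borderline.

**2. What remains open.** We characterize $\gamma$ and bound it, but have no closed form. The theorem is first order, and its error terms may vanish slowly. It uses Gaussian signals and a taste density that is positive up to the boundary. It does not settle Koh and Li's conjecture about binary bad news at a fixed discount factor.

---

# Appendix

## A. Preliminaries

**Notation.** Positive constants $c,C$ may change from line to line and never depend on $T$. Let $W(m)=\int\max_i(m_i+\lambda_i)\,d\nu$. Then $p_j=\partial W/\partial m_j$ is the demand for $j$ at belief $m$. Write $\ell(\theta,m)$ for the loss when agents act on $m$.

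The *gap* of action $l$ is $\Delta_l(m)=\min\{\bar\lambda,\max_im_i-m_l\}$. The *lead* of $m$ is the difference between its two largest coordinates. Let $\mathbf e_j$ be the $j$th unit vector, let $q_{jt}=\nu(a_t=j)$, and let $N_j(t)$ count the choices of $j$ before date $t$.

### A.1 Demand and loss

**Lemma 1 (Demand).** *Each $p_j$ is continuously differentiable. Write $h_j=\partial p_j/\partial m_j$ and $y=y_j(m)$. If $y\le0$ then $p_j=h_j=0$.*

*(i) If $y>0$, then $p_j(m)$ is within constant factors of $y\prod_{l\ne j}(\Delta_l+y)$, and $h_j\le Cp_j/y$. In particular $p_j\le Cy^2$.*

*(ii) Fix $\alpha>0$. Uniformly over $m$ with lead at least $\alpha$, as $y\downarrow0$,*
$$
p_j=(1+o(1))\,b_jy^2,\qquad h_j=(2+o(1))\,b_jy .
$$
*Here, with $i$ the leading action,*
$$
b_j(m)=\frac12\int f(\lambda)\big|_{\lambda_i=0,\ \lambda_j=\bar\lambda}\prod_{l\ne i,j}\mathbf 1\{\lambda_l<\Delta_l(m)\}\,d\lambda_l
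$$
*is Lipschitz in the gaps and bounded below by a positive constant depending on $\alpha$.*

*Proof.* Write the winning utility as $\max_im_i+u$. Action $j$ can win only for $u\in[0,y]$. It then beats $l$ on an interval of $\lambda_l$ of length $\min\{\bar\lambda,\Delta_l+u\}$. So $p_j$ is comparable to $\int_0^y\prod_{l\ne j}(\Delta_l+u)\,du$, which gives the first claim in (i).

For $k\ne j$, the derivative $h_{jk}=-\partial p_j/\partial m_k$ is given by the same integral of $f$ with $\lambda_k$ pinned at indifference. It is continuous by dominated convergence, symmetric in $j$ and $k$, and satisfies
$$
h_{jk}\le Cp_j/(\Delta_k+y_j)\qquad\text{when }y_j>0. \tag{3}
$$
Demand depends only on differences of beliefs, so $h_j=\sum_{k\ne j}h_{jk}$. This completes (i).

In (ii), the integration is over $\lambda_i\le u$ and $\lambda_j=\bar\lambda-y+u$. Continuity of $f$ gives $p_j\sim\int_0^y2b_ju\,du$ and $h_{ji}\sim2b_jy$. The other $h_{jk}$ are $O(y^2)$ by (3). ∎

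**Lemma 2 (Loss).** *Let $\theta,m\in\mathbb R^K$.*

*(i) For $\varepsilon\in(0,1)$,*
$$
\ell(\theta,m)\le\sum_j(m_j-\theta_j)^2\int_0^1s\,\big[(1+\varepsilon)h_j+C\varepsilon^{-1}p_j\big]\big(\theta+s(m-\theta)\big)\,ds .
$$

*(ii) For every assignment $a$, action $j$ and $u\in\mathbb R$,*
$$
\ell(\theta,a)\ge\int_0^u\big[\nu(a=j)-p_j(\theta+v\mathbf e_j)\big]\,dv .
$$

*(iii) Suppose $i$ is a leading action of $\theta$ or of $m$. Suppose also that, for some $k$, a subinterval of $[0,\bar\lambda]$ of length $w>0$ lies between $\theta_i-\theta_k$ and $m_i-m_k$. Then $\ell(\theta,m)\ge c(w)>0$.*

*Proof.* (i) Put $x=m-\theta$. We have
$$
\ell(\theta,m)=W(\theta)-W(m)+\nabla W(m)\cdot x=\int_0^1s\sum_{j<k}h_{jk}(\theta+sx)\,(x_j-x_k)^2\,ds .
$$
At each point of the segment, order each pair so that $k$ has the larger coordinate. If $h_{jk}>0$ then $\Delta_j+y_k\ge\bar\lambda$, so $h_{jk}\le Cp_k$ by (3). Now use $(x_j-x_k)^2\le(1+\varepsilon)x_j^2+2\varepsilon^{-1}x_k^2$.

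(ii) Using $a$ in state $\theta+u\mathbf e_j$ shows that $W(\theta+u\mathbf e_j)\ge W(\theta)-\ell(\theta,a)+u\,\nu(a=j)$.

(iii) Take the types with $\lambda_i\in[w/6,w/3]$, with $\lambda_k-\lambda_i$ in the middle third of the subinterval, and with all other coordinates below $w/12$. Their mass is at least $cw^K$. Under the vector in which $i$ leads, one of $i,k$ beats every other action by $w/12$. Under the other vector, the ranking of $i$ and $k$ is reversed by at least $w/3$. In either case these types lose at least $w/12$. ∎

### A.2 A shadow price

A *general scheme* replaces $\Omega$ by a finite measure space and the partitions by a finite filtration. We require that $d_k,\eta_k$ be adapted, that $Z,d_k,\eta_k$ be bounded, and that $|Z|,\eta_k\ge\zeta$ for some $\zeta>0$. Plausibility means $\int_F(Z-\eta_k)\,d\rho\ge0$ for all stage-$k$ events $F\subseteq\{d_k>0\}$. Verification is unchanged.

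**Lemma 3.** *There is $B\ge0$ such that every general scheme satisfies*
$$
\mathrm{cost}\ge(\gamma+B)M^--BM^+ .
$$

*Proof.* Let $v(x)$ be the infimum of cost over schemes with $M^-=1$ and $M^+\le x$. It is finite for $x>0$: pool the point $-1$, with weight $1$, and a large point $z$, with weight $xz$. It is nonincreasing. It is convex because schemes can be reweighted and placed side by side. Let $-B$ be a subgradient at $x=1$. Homogeneity in $\rho$ gives the inequality for finite schemes.

For a general scheme and $h<\zeta$, round $Z$ up, $\eta_k$ down and $(1-h/\zeta)^{-2}d_k$ up to multiples of $h$. Use the partitions generated by the rounded durations and margins. This is a finite scheme, since both constraints are preserved. Let $h\downarrow0$ and use dominated convergence. ∎

## B. Proof of Theorem 1

**Outline.** Section B.1 controls beliefs under the probation policy, and Section B.2 bounds its regret. Section B.3 proves the lower bound for the planner. Section B.4 strengthens that bound for public information.

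### B.1 Beliefs under probation

In B.1 and B.2, fix the scheme and take $\varepsilon$ sufficiently small. Constants may depend on the scheme, and depend on $\varepsilon$ only when subscripted. Terms $o(\cdot)$ refer to $T\to\infty$ with $\varepsilon$ fixed, uniformly over dates and scales. Write $y_j=y_j(\theta)$ and $\chi=\max_i\theta_i-\bar\lambda$.

The two sample means compared in step 4 each use at least $cL^{2/3}/r^2$ fresh signals. So, given $\theta$ and the past, a trial that is not a decoy ends in retrial with probability at most $Ce^{-c_\varepsilon L^{2/3}}$. Including decoys, the probability is at most $2/L$.

Let $E_t$ be the event that the following hold up to date $t$, for a large constant $C$.

- **(a)** Every run of $n$ consecutive signals of an action has mean within $C\sqrt{L/n}$ of its value.
- **(b)** On every interval of dates, the number $N$ of choices of an action and the sum $Q$ of its choice probabilities satisfy $Q/2-CL\le N\le2Q+CL$.
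- **(c)** No action has had $L^2$ consecutive retrials.
- **(d)** The public posterior probability that one of (a)–(c) fails by date $T$ has never exceeded $1/T$.

Gaussian and martingale Chernoff bounds show that (a)–(c) fail with probability at most $T^{-4}$. Doob's inequality then gives $\mathbb P(E_T^c)\le T^{-2}$. By (d), if (a)–(c) confine $\theta_i$ to a publicly known interval, then on $E_t$ the belief $\mu_{it}$ is within $1/T$ of that interval.

Call $i$ a *top* action if $y_i\ge\bar\lambda/2$. The *errors* of an open action are $|\hat\theta_i-\theta_i|$ and $|\mu_{it}-\theta_i|$.

**Lemma 4 (Accuracy).** *For large $T$, the following hold on $E_t$ when $t\ge t_0$.*

*(i) $|\mu_{it}-\theta_i|\le Cr_0$ for all $i$. Actions ever put on probation have $|y_j|\le Cr_0$, so top actions are open.*

*(ii) From the start of any trial at scale $r$ onward, the errors of top actions and $|\hat\chi-\chi|$ are $o(r)$.*

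*(iii) If $j$ is open, then $|y_j|\ge cT^{-1/4}$ and $N_j(t)\ge y_j^{-2}$. The errors of $j$ and of all top actions are at most $\varepsilon|y_j|$.*

*Proof.* By static balance and (b), each action has at least $ct_0$ signals at date $t_0$. All sample means from then on are accurate to $CL^{-3/8}=o(r_0)$. An action put on probation therefore has value within $Cr_0$ of the initial threshold, which is public. This gives (i).

By (i), top actions are always chosen with probability at least $c$. Their errors and the error of the threshold are therefore at most $C\sqrt{L/t}$. An action on probation is chosen with probability at most $Cr_0^2$. A trial at scale $r<r_0$ follows a screen at scale $\beta r$, so by (b) it starts at a date
$$
t\ge cL^{2/3}/(r^2r_0^2)=cL^{7/6}/r^2 .
$$
The same bound holds for $r=r_0$. This gives (ii).

An action opened at $t_0$ has $|y_j|\ge cr_0$, so (iii) holds for it. Suppose $j$ is opened at scale $r$. Its step 3 mean is at least $\hat\chi+Z(\omega)r/\beta-\varepsilon^2r$ and is accurate to $C\varepsilon^{3/2}r$. Hence $y_j\ge cr$. From then on $N_j\ge\varepsilon^{-3}L/r^2$, so its errors are at most $C\varepsilon^{3/2}r\le\varepsilon y_j$. Part (ii) covers the top actions. ∎

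Define the *nominal margin* $\eta$ of an action on probation to be $\eta_0$ during the screen, $\eta_k$ during stage $k$, and $Z(\omega)$ during the final wait.

**Lemma 5 (Public margins).** *For large $T$, on $E_t$, an action $j$ on probation at scale $r$ with nominal margin $\eta$ satisfies $y_j(\mu_t)\ge(1-\varepsilon)\eta r$.*

*Proof.* Fix a public history compatible with $E_t$. It contains at most $C_\varepsilon L^3$ trials. Every threshold used at a scale $r'$ is within $o(r')$ of $\chi$, which we now treat as a fixed number.

Given the public past, choices carry no information about $\theta$. Messages about an action depend only on its own signals, its own randomization and the public past. So the likelihood of the history factors as $\prod_i\Lambda_i(\theta_i)$.

Put $u=(\theta_j-\chi)/r$ and condition on the labels of $j$. Trials use fresh signals, so the likelihood for $j$ is a product of three kinds of factor.

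*Retrials.* A trial that announced $\omega$ and ended in retrial contributes $\pi(\omega)/L+O(e^{-c_\varepsilon L^{2/3}})$, uniformly in $u$ and the labels. The product of these factors is a constant times $1+o(1)$.

*The opening and the descents.* Up to constants, these contribute one factor
$$
\mathbb P\big(S(\theta_j-\hat\chi+\text{noise})\le r'\big)
$$
for each scale $r'$ from $r_0$ down to $r$. The noise is centered Gaussian with standard deviation at most $CL^{-1/3}r'$. If $S(u)<1$, each of these at most $C_\varepsilon L$ factors is at least $1-Ce^{-c(u)L^{2/3}}$. If $S(u)>1$, the last factor tends to zero. The last factor is always at most $Ce^{-|u|}$. So the product converges to $\mathbf 1\{S(u)<1\}$ almost everywhere and is dominated by $Ce^{-|u|}$.

*The current trial.* During the screen the factor is $1$. If the latest announced cell is $A$, it converges almost everywhere to $\mathbf 1\{S(u)>1/\beta,\ \omega(u)\in A\}$.

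Now average over labels and apply (1) and dominated convergence. Under the density proportional to $\Lambda_j$ on $\mathbb R$, the mean of $u$ converges to $\eta_0$ during the screen. In step 3 it converges to
$$
\frac{1+1/\beta}2\cdot\frac{\int_AZ\,d\rho}{\rho(A)}\ge\frac\eta\beta .
$$
This holds along every sequence of compatible histories, hence uniformly.

The actual posterior multiplies $\Lambda_j$ by $\hat g(\theta_j)=\int g\prod_{i\ne j}\Lambda_i\,d\theta_{-j}$ and restricts it to $[0,1]$. The function $\log\hat g$ inherits the modulus of continuity of $\log g$. Extend it by constants outside $[0,1]$. Since $r\to0$, multiplying by $\hat g$ does not change the limits. Neither does the restriction $\theta_j\le1$, because $\chi\le1-\bar\lambda$. The restriction $\theta_j\ge0$ can only raise the mean.

Thus $\mu_{jt}\ge\chi+\eta r/\beta-o(r)$. By Lemma 4, $\max_i\mu_{it}-\bar\lambda=\chi+o(r)$, and the claim follows. ∎

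### B.2 The upper bounds

Define a public *nominal belief* $\tilde m_t$. Its coordinate is $\hat\theta_j$ for open actions, $\hat\chi+r\eta$ for actions on probation, and $-3$ for retired actions. Agents optimize given public information, so $\mathbb E\ell(\theta,\mu_t)\le\mathbb E\ell(\theta,\tilde m_t)$. The opening period and the events $E_t^c$ contribute $o(L^2)$.

Let $\theta^\circ$ be $\theta$ with its retired coordinates replaced by $-3$. On $E_t$ the leading action is not retired, and
$$
\ell(\theta,\tilde m_t)=W(\theta)-W(\theta^\circ)+\ell(\theta^\circ,\tilde m_t)\le C\sum_{j\text{ retired}}(y_j)_+^3+\sum_j\ell_{jt}.
$$
Here $\ell_{jt}$ is the $j$th term of Lemma 2(i) applied to $(\theta^\circ,\tilde m_t)$. It vanishes for retired actions. In what follows, we count only dates at which $E_t$ holds and trials that start at such dates.

We use three facts.

- In an expectation, a factor $q_{jt}$ multiplying a function of $\theta$ and the past may be replaced by the indicator that $j$ is chosen at date $t$.
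- At $\mu_t$ and along the segment from $\theta^\circ$ to $\tilde m_t$, the gaps of top actions differ from their true values by at most twice the largest top error. The other gaps are at least $\bar\lambda/2-o(1)$ and differ from their true values by $o(1)$. So Lemma 1 lets us compare demands at these beliefs.
- Call $\theta$ *generic* if its lead is at least $\varepsilon$. Non-generic states contribute at most $C\varepsilon$ to the density of $y_j$ near zero.

Fix $j$ and a scale $r$, and put $u=y_j/r$. Once a scale is reached, the expected number of trials there is $1+o(1)$. Reaching $r$ requires an estimate with $S(\hat y)\le r$. Given $\theta$ and the labels, this has probability at most $Ce^{-|u|}$, and the probability tends to zero if $S(u)>1$.

**Retired actions.** Retirement at the smallest scale $r$, which is of order $T^{-1/4}$, costs at most $CT\int_0^\infty y^3e^{-y/r}dy=O(1)$.

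Retirement in step 4 requires a mean of at least $n_r/Z^2$ fresh signals to fall below $\theta_j$ by at least $y_j+(1-\varepsilon/3)|Z|r$. For $y_j\ge0$ this has probability at most $e^{-L_r-y_j/r}$. The cost is at most $CTr^4e^{-L_r}=o(1)$ per scale. There are at most $C_\varepsilon L$ scales.

**Open actions.** If $y_j<0$, Lemma 4(iii) keeps the margin negative along the segment, so $\ell_{jt}=0$. If $y_j>0$, the margins at $\mu_t$ and along the segment lie in $[(1-2\varepsilon)y_j,(1+2\varepsilon)y_j]$. Lemma 1 gives
$$
\ell_{jt}\le q_{jt}\,(\hat\theta_j-\theta_j)^2\Big(\frac A{y_j}+C_\varepsilon\Big),
$$
where $A=1+C\varepsilon$ in generic states and $A=C$ otherwise.

Condition on $\theta$ and sum $q_{jt}(\hat\theta_j-\theta_j)^2$ over dates. Those with $N_j(t)\le Ty_j^2L$ contribute in expectation at most
$$
\sum_{y_j^{-2}\le n\le Ty_j^2L}\frac{\sigma^2}n\le\sigma^2\log(Ty_j^4L)+C .
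$$
The others contribute at most $C$, by (a) and $q_{jt}\le Cy_j^2$. Integrate over $y_j\ge cT^{-1/4}$ and use (2). The cost of $j$ while open is at most $(\sigma^2D_j/8+C\varepsilon+o(1))L^2$.

**Actions on probation.** Here $\tilde m_{jt}-\theta_j=r(\eta-u+o(1))$. The margin along the segment is $r(u+s(\eta-u)+o(1))$. By Lemmas 1(i) and 5,
$$
\frac{\ell_{jt}}{r\,q_{jt}}\le C(1+|u|)^K\big((\eta-u)^2+o(1)\big). \tag{4}
$$
In generic states, Lemma 1(ii) gives the sharper bound
$$
\frac{\ell_{jt}}{r\,q_{jt}}\le(1+C\varepsilon)\,\psi(u,\eta)+o(1), \tag{5}
$$
locally uniformly in $u$. This uses $(\eta-u)^2\int_0^12s\,(u+s(\eta-u))_+\,ds=\eta^2\psi(u,\eta)$. Multiplied by $r$, these are bounds on the cost per signal.

Integrate over $y_j$, using $dy_j=r\,du$ and the domination by $Ce^{-|u|}$. By (4), screens cost at most $CL^{2/3}$ per scale, and step 3 of decoys costs at most $C_\varepsilon$ per scale.

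Consider the other trials at scale $r$ that enter step 3 with a given point $\omega$. For almost every $u$, their expected number has upper limit at most
$$
\mathbf 1\{1/\beta\le S(u)\le1,\ \omega(u)=\omega\}.
$$
On this set $|u-Z(\omega)|\le C\varepsilon^2$. So by (4), the final wait costs at most $C\varepsilon^4r\cdot\varepsilon^{-3}L/r^2=C\varepsilon L/r$. By (1), (4), (5) and dominated convergence, probation at scale $r$ costs at most
$$
(1-1/\beta)\big[2\sigma^2D_jL_r\cdot\mathrm{cost}+C\varepsilon L\big]+o(L).
$$
Since $1-1/\beta\le\log\beta$, equation (2) gives $\sum_r(1-1/\beta)L_r\le(1+o(1))L^2/8$.

**Taking stock.** Summing over actions,
$$
\limsup_{T\to\infty}\frac{R_T^{\rm PUB}}{L^2}\le\frac{1+2\,\mathrm{cost}}8\,\sigma^2D+C\varepsilon .
$$
Let $\varepsilon\downarrow0$ and take the infimum over schemes.

The planner can run the same procedure and assign actions according to $\tilde m_t$ directly. In the opening period she uses the belief $0$, so static balance is not needed. Replace $\mu_t$ by $\tilde m_t$ and drop (d). Lemma 4 holds except for the retired coordinates, which enter only through their gaps, and those remain accurate to $Cr_0$. Lemma 5 is immediate, so plausibility is not needed either.

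Take two points $Z=\pm1$ of weight one and set $\eta_0=1$. Give the negative point a single stage of duration $1$ and margin $\eta$, and give the positive point duration zero. The cost is $1+2\eta/3$. Letting $\varepsilon\downarrow0$ and then $\eta\downarrow0$ gives $\limsup R_T^{\rm FB}/L^2\le3\sigma^2D/8$.

### B.3 The lower bound for the planner

By B.2 it suffices to consider a sequence of policies with $R_T\le CL^2$. Fix small $\alpha,\varepsilon>0$. Constants $c,C$ may now depend on both, but constants implicit in $O(\varepsilon)$ do not depend on $\varepsilon$.

Fix an ordered pair $i\ne j$. Put $Y=\bar\lambda+\theta_j-\theta_i$ and
$$
G=\big\{\theta_i\ge\bar\lambda+\alpha;\ \ \theta_l\le\theta_i-2\alpha\text{ and }|\bar\lambda+\theta_l-\theta_i|\ge\alpha\text{ for all }l\ne i,j\big\}.
$$
This event depends only on $\theta_{-j}$. Let $D_{ij}$ and $D_{ij}^\alpha$ be the densities of $Y$ at zero on $\{i\text{ leads in }\theta\}$ and on $G$. Both densities are continuous at zero. We have $\sum_{i\ne j}D_{ij}=D$, where the sum is over ordered pairs, and $D_{ij}^\alpha\uparrow D_{ij}$ as $\alpha\downarrow0$.

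For $x\in[T^{-1/4+\varepsilon},T^{-\varepsilon}]$, define the slabs
$$
A^\pm_x=G\cap\{x\le\pm Y\le(1+\varepsilon)x\}.
$$
Each has probability $(D_{ij}^\alpha+o(1))\varepsilon x$. On each, $Y=y_j(\theta)$ and the lead is at least $2\alpha$. "With high probability" means with conditional probability tending to one, uniformly in $x$ and any date involved. By Markov's inequality, on either slab,
$$
\sum_{t<T}\ell_t\le L^3/x\qquad\text{with high probability.} \tag{6}
$$

Write $N_t=N_j(t)$ and $Q_t=\sum_{s<t}q_{js}$. Stop the martingale $N-Q$ just before $Q$ exceeds $n$. Chebyshev's inequality gives, for $\zeta>0$,
$$
\mathbb P\big(Q_t\le n,\ |N_t-Q_t|>\zeta n\mid\theta\big)\le1/(\zeta^2n). \tag{7}
$$

**Lemma 6 (Sample sizes).**

*(i) On $A_x^-$, with high probability, $Q_T>n(x):=(1-8\varepsilon)\,2\sigma^2\log(Tx^4)/x^2$.*

*(ii) On $A_x^+$, both $Q_t/(tp_j(\theta))$ and $N_t/(tp_j(\theta))$ tend to $1$ in probability, uniformly in $x$ and in $T^{4\varepsilon}x^{-4}\le t\le T$.*

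*Proof.* (i) By (7) it suffices to show that $F=\{Q_T\le n(x),\ N_T\le(1+\varepsilon)n(x)\}$ has vanishing conditional probability.

Raising $\theta_j$ by $w=(1+2\varepsilon)x$ maps $A_x^-$ to a subset $A'$ of the cube on which $Y\in[\varepsilon x,2\varepsilon x]$. On $F\cap A'$, Lemma 2(ii) with $u=-Y/2$ gives
$$
\sum_t\ell_t\ge\frac Y2\big(cY^2T-n(x)\big)\ge cx^3T .
$$
Hence $\mathbb P(F\cap A')\le CL^2/(x^3T)$.

Under $\theta$, the log-likelihood ratio of $\theta$ against $\theta+w\mathbf e_j$ is
$$
\frac{N_Tw^2}{2\sigma^2}-\frac w\sigma\sum_{k\le N_T}\xi_{jk}.
$$
On $F$ the first term is at most $(1-2\varepsilon)\log(Tx^4)$. By Kolmogorov's inequality, on $F$ the second is at most $L^{2/3}$ in absolute value, outside an event of probability $o(1)$. Changing measure,
$$
\mathbb P(F\cap A_x^-)\le o(x)+C(Tx^4)^{1-\varepsilon}\frac{L^2}{x^3T}=o(x).
$$

(ii) Fix $\zeta\in(0,1)$. Apply Lemma 2(ii) with $u=\pm\zeta Y$, sum over dates and use (6). With high probability,
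$$
t\,p_j(\theta-\zeta Y\mathbf e_j)-\frac{L^3}{\zeta x^2}\le Q_t\le t\,p_j(\theta+\zeta Y\mathbf e_j)+\frac{L^3}{\zeta x^2}.
$$
Since $tp_j(\theta)\ge cT^{4\varepsilon}/x^2$ and $\zeta$ is arbitrary, Lemma 1(ii) and (7) give the claim. ∎

Define the truncated estimation loss
$$
J_t=\min\Big\{\ell_t,\frac L{tY}\Big\}\ \mathbf 1\big\{\theta\in G,\ \ T^\varepsilon t^{-1/4}\le Y\le T^{-\varepsilon},\ \ Q_t\ge T^{3\varepsilon}/Y^2\big\}.
$$

**Lemma 7 (Estimation).** $\ \liminf L^{-2}\,\mathbb E\sum_tJ_t\ge\sigma^2D_{ij}^\alpha/8-O(\varepsilon)$.

*Proof.* Condition on $A_x^+$, where $(1+\varepsilon)x\le T^{-\varepsilon}$, and take $t\ge T^{4\varepsilon}x^{-4}$. Choose $\tilde\theta_j\in\mathbb R$ with $p_j(\tilde\theta_j,\theta_{-j})=q_{jt}$. It is a function of $\theta_{-j}$ and the data before $t$. If $|\tilde\theta_j-\theta_j|\ge w$ and $w=o(x)$, then Lemma 2(ii) with $u=\pm w$ and Lemma 1(ii) give
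$$
\ell_t\ge(1-o(1))\,b_jYw^2=(1-o(1))\,p_j(\theta)w^2/Y. \tag{8}
$$

Given $\theta_{-j}$, the data and $A_x^+$, the density of $\theta_j$ is proportional to $g(\theta)\exp(-N_t(\theta_j-\hat\theta_j)^2/2\sigma^2)$ on an interval of length $\varepsilon x$. With high probability, $N_t\ge cT^{4\varepsilon}/x^2$, $|\hat\theta_j-\theta_j|\le C\sqrt{L/N_t}$, and $\theta_j$ is at least $x/L$ from both endpoints. So the posterior of $\sqrt{N_t}(\theta_j-\hat\theta_j)/\sigma$ approaches the law of a standard normal $\xi$ in total variation, in probability.

Among intervals of a given length, the centered one has the largest Gaussian mass. Thus, for each $v>0$,
$$
\mathbb P\big(\sqrt{N_t}\,|\tilde\theta_j-\theta_j|\ge\sigma v\mid A_x^+\big)\ge\mathbb P(|\xi|\ge v)-o(1).
$$
By (8) and Lemma 6(ii), $tYJ_t/\sigma^2$ is asymptotically at least $\xi^2$ in distribution. Fatou's lemma gives
$$
\mathbb E[J_t\mid A_x^+]\ge\frac{(1-o(1))\,\sigma^2}{(1+\varepsilon)\,tx}.
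$$
The sum of $1/t$ over the admissible dates is $\log(Tx^4)-4\varepsilon L+O(1)$. Sum over adjacent slabs and use (2). ∎

On $A_x^-$, every choice of $j$ loses at least $x$. By Lemma 6(i) and (2), the negative slabs contribute at least $(2\sigma^2D_{ij}^\alpha/8-O(\varepsilon)-o(1))L^2$. Slabs of different signs or different pairs are disjoint. Add Lemma 7, sum over pairs, and let $\varepsilon\downarrow0$ and then $\alpha\downarrow0$. This gives $\liminf R_T^{\rm FB}/L^2\ge3\sigma^2D/8$.

### B.4 The lower bound for public information

Now suppose the policies are information policies. Then $q_{jt}=p_j(\mu_t)$ and $Q_t$ are public. So is
$$
\eta_t:=\bar\lambda+\mu_{jt}-\mu_{it}=\mathbb E[Y\mid\mathcal H_t].
$$

**Step 1: The loss in one period.** Choose $\alpha_1\in(0,\alpha/2)$ sufficiently small given $\alpha$ and $\varepsilon$. Suppose $i$ leads $\mu_t$ by at least $\alpha$, $0<\eta_t\le\alpha_1$ and $Y\le\alpha_1$. Consider the types with
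$$
v:=\bar\lambda+\lambda_i-\lambda_j<\alpha_1,\qquad\lambda_l<\min\{\Delta_l(\mu_t),\bar\lambda-\alpha_1\}\quad(l\ne i,j).
$$
They choose $j$ if $v<\eta_t$ and $i$ if $v>\eta_t$. The true gain from $j$ over $i$ is $Y-v$. Among these types, $v$ has density at least $(1-\varepsilon/2)\,2b_j(\mu_t)v$. By Lemma 1(ii), their loss is at least
$$
(1-\varepsilon)\,q_{jt}\,\psi(Y,\eta_t). \tag{9}
$$
For these types $\lambda_j$ is the largest coordinate, so different $j$ use disjoint sets of types.

Call date $t$ *regular* if $i$ leads $\mu_t$ by at least $\alpha$ and
$$
T^{4\varepsilon}\le Q_t\le T^{1/2-\varepsilon},\qquad0<\eta_t\le T^\varepsilon Q_t^{-1/2}.
$$
This is a public event, and it implies $\eta_t\le T^{-\varepsilon}$.

Call $\theta$ *near* if $i$ leads in $\theta$ and $|Y|\le\alpha_1$. Call it *far* if $Y>\alpha_1$ or $i$ does not lead. At a regular date in a far state, $\ell_t\ge c$ by Lemma 2(iii). Define
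$$
V_t=q_{jt}\,\psi(Y,\eta_t)\,\mathbf 1\{t\text{ regular},\ \theta\text{ near}\}.
$$

**Step 2: Verification occurs at regular dates.** Take $x\le T^{-3\varepsilon}$ and $\theta\in A_x^-$. Consider a date that is not regular but has $x^{-2}\le Q_t\le n(x)$ and $q_{jt}>0$, so that $\eta_t>0$.

If $i$ does not lead $\mu_t$ by $\alpha$, or if $\eta_t>\alpha_1$, then $\ell_t\ge c$ by Lemma 2(iii). Otherwise $\eta_t>T^\varepsilon n(x)^{-1/2}$, and (9) gives $\ell_t\ge cq_{jt}\eta_t$. In both cases $\ell_t\ge T^{\varepsilon/2}xq_{jt}$ for large $T$. By (6), with high probability these dates contribute $o(n(x))$ to $Q_T$.

Define
$$
d_t=\frac{q_{jt}}{(1-10\varepsilon)\,2\sigma^2\log(T/Q_t^2)}
$$
at regular dates, and $d_t=0$ at all others. When $Q_t\ge x^{-2}$, we have $\log(T/Q_t^2)\le\log(Tx^4)$. Also $x^{-2}=o(n(x))$. So Lemma 6(i) shows that, with high probability on $A_x^-$,
$$
\sum_{t:\,Q_t\le n(x)}d_t\ge(1+\varepsilon)Y^{-2}. \tag{10}
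$$

**Step 3: Extracting schemes.** Fix a small constant $z_0>0$. For $a\in[4\varepsilon,\frac14-\varepsilon]$, put $\zeta=T^{-a}$ and $d_t^a=d_t\mathbf 1\{Q_t\le T^{2a}\}$. Let
$$
U=G\cap\{\zeta L\le-Y\le T^{-3\varepsilon}\}\cap\Big\{\sum_td_t^a\ge(1+\varepsilon)Y^{-2}\Big\}.
$$
Define a measure $d\rho=w\,d\mathbb P$ and a variable $Z$ as follows.

- On $U$, and in near states with $Y\ge0$, put $w=1$ and $Z=Y+\zeta$.
- In far states, put $w=4/z_0$ and $Z=z_0$.
- Elsewhere put $w=0$. All these outcomes have $Y<0$.

Use the public filtration, the durations $d_t^a$, and the margins $\eta_t+\zeta$ at regular dates and $1$ at other dates. For large $T$, at every regular date and in each of the three cases,
$$
w\,(Z-\eta_t-\zeta)\ge Y-\eta_t .
$$
The right side has conditional mean zero given $\mathcal H_t$, so plausibility holds. Verification holds because $|Z|\ge(1-1/L)|Y|$ on $U$. We therefore have a general scheme.

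If $x\ge\zeta L$, then $n(x)\le T^{2a}$ for large $T$. By (10) and continuity of the densities at zero, uniformly in $a$,
$$
M^-\ge\big(aD_{ij}^\alpha-O(\varepsilon)-o(1)\big)L,\qquad M^+\le\big(aD_{ij}+o(1)\big)L .
$$
Far states add at most the constant $4/z_0^2$ to $M^+$. By Lemma 3, the cost of this scheme satisfies
$$
\mathrm{cost}_a\ge\Big(a\big[(\gamma+B)D_{ij}^\alpha-BD_{ij}\big]-O(\varepsilon)-o(1)\Big)L. \tag{11}
$$

We now compare this cost with actual losses. With $s=z_+/\eta$,
$$
(\partial_z+\partial_\eta)\psi=-\tfrac13(s-1)^2(2s+1)\le0 .
$$
Hence $\psi(Y+\zeta,\eta_t+\zeta)\le\psi(Y,\eta_t)$. In far states at regular dates,
$$
w\,q_{jt}\,\psi(z_0,\eta_t+\zeta)\le Cz_0^2\,q_{jt}/\eta_t^2\le Cz_0^2\,\ell_t ,
$$
with $C$ independent of $z_0$. Finally, at regular dates,
$$
4L\int_0^{1/4}\mathbf 1\{Q_t\le T^{2a}\}\,da=\log(T/Q_t^2).
$$
Together these give
$$
\mathbb E\sum_tV_t+Cz_0^2R_T\ge(1-10\varepsilon)\,8\sigma^2L\int_{4\varepsilon}^{1/4-\varepsilon}\mathrm{cost}_a\,da .
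$$
Insert (11) and use $\int_0^{1/4}a\,da=1/32$. The variable $V_t$ does not depend on $z_0$, so we may let $T\to\infty$ and then $z_0\downarrow0$. We obtain
$$
\liminf L^{-2}\,\mathbb E\sum_tV_t\ge\frac{2\sigma^2}8\big[(\gamma+B)D_{ij}^\alpha-BD_{ij}\big]-O(\varepsilon). \tag{12}
$$

**Step 4: The two costs add.** Restore the superscripts for pairs. By Step 1, $\sum_{i\ne j}V_t^{ij}\le\ell_t/(1-\varepsilon)$. At most one $J_t^{ij}$ is nonzero, and it is at most $\ell_t$. If $J_t^{ij}>0$, the definition of $G$ makes $V_t$ vanish for every other pair.

Suppose both $J_t^{ij}$ and $V_t^{ij}$ are positive. Then $\eta_t\le T^\varepsilon Q_t^{-1/2}\le T^{-\varepsilon/2}Y$. By (9),
$$
\ell_t\ge cY^3\ge\frac{cT^{4\varepsilon}}{tY},
$$
so $J_t^{ij}\le L/(tY)=o(\ell_t)$. In all cases,
$$
\sum_{i\ne j}\big(J_t^{ij}+V_t^{ij}\big)\le\Big(\frac1{1-\varepsilon}+o(1)\Big)\ell_t .
$$
Apply Lemma 7 and (12). Let $\varepsilon\downarrow0$ and then $\alpha\downarrow0$ to get
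$$
\liminf R_T^{\rm PUB}/L^2\ge(1+2\gamma)\sigma^2D/8 .
$$
This completes the proof of Theorem 1. ∎

## C. Proofs of remaining results

### C.1 Proof of Proposition 1

**Upper bound.** Take points $Z=-3,-2,6$ with weights $\frac32,1,6$, so that $M^-=M^+=1$. Pool all three for duration $1/9$ at their mean $59/17$. Then split off $-3$, and pool the other two for duration $5/36$ at their mean $34/7$. Verification holds because $1/9+5/36=1/4$.

A cell whose margin $\eta$ equals its mean has flow cost $\frac13\big(\eta^{-2}\int Z_+^3\,d\rho-\int Z\,d\rho\big)$. The total cost is
$$
\frac1{27}\Big(\frac{1296\cdot17^2}{59^2}-\frac{59}2\Big)+\frac5{108}\Big(\frac{1296\cdot7^2}{34^2}-34\Big)<3.862 .
$$

**Lower bound.** Put $\varphi(\eta)=(1-\eta/3)_+/\sqrt\eta$ and
$$
P(z)=\begin{cases}|z|+2\sqrt{|z|},&-1\le z<0,\\-\frac5{18}(1-z/3),&0<z\le3,\\0,&\text{otherwise.}\end{cases}
$$
We claim that, for all $z\ne0$ and $\eta>0$,
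$$
\psi(z,\eta)-\varphi(\eta)(z-\eta)\ge P(z). \tag{13}
$$
This is immediate if $\eta\ge3$, if $z<-1$, or if $0<z\le\eta$. In the other cases put $t=\sqrt\eta<\sqrt3$.

If $z=-w^2$ with $0<w\le1$, then $3t$ times the difference between the two sides equals
$$
(3-t^2)(w-t)^2+2t^3(1-w)\ge0 .
$$

If $z>\eta$, put $v=(z-\eta)/t$. Then $\psi\ge v^2$, so the left side of (13) is at least $(1-t/3)v^2-(1-z/3)v$. This is nonnegative for $z\ge3$. For $z<3$ it is at least
$$
-\frac{(1-z/3)^2}{4(1-\sqrt z/3)}\ge-\frac5{18}\Big(1-\frac z3\Big),
$$
because $9z-10\sqrt z+3>0$. This proves (13).

Given a scheme, run a clock $n$ through the successive stage durations. At clock time $n$, the unfinished points are partitioned into cells with positive duration. Apply (13) to $(Z\sqrt n,\eta_k\sqrt n)$, and use that $\psi$ is homogeneous of degree one. By plausibility, the term involving $\varphi$ has nonnegative integral on each cell. By verification, finished points have $P(Z\sqrt n)\le0$ for almost every $n$.

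So the flow cost at time $n$ is at least $\int_\Omega n^{-1/2}P(Z\sqrt n)\,d\rho$. Integrating over $n$,
$$
\mathrm{cost}\ge2M^-\int_{-1}^0P+2M^+\int_0^3P=\frac{11}3M^--\frac56M^+ .
$$
Hence $\gamma\ge17/6$. ∎

### C.2 Proof of Proposition 2

**Part 1.** This is a standard optional stopping argument; compare Slivkins (2019, Theorem 11.7) and Koh and Li (2026, Theorem 3). Let $i$ lead at the prior. The bounded martingale $\eta_t=\bar\lambda+\mu_{jt}-\mu_{it}$ starts at $y_j(\mu_0)<0$ and is at least $-1$. So the event $F=\{\eta_t\le0\text{ for all }t<T\}$ has probability at least $|y_j(\mu_0)|$.

On $F$, action $j$ is never chosen, so $\mathbb P(F\mid\theta)$ does not depend on $\theta_j$. Since $g$ is bounded above and below, $\mathbb P(F,\ \theta_j\ge1-\bar\lambda/2)\ge c$. On this event $y_j(\theta)\ge\bar\lambda/2$ and $q_{jt}=0$. Lemma 2(ii) gives $\ell_t\ge c$ at every date.

**Part 2.** We show that every accumulation policy of fixed length has linear regret. If an action is chosen infinitely often, its sample mean reveals its value, and its public belief converges to that value. So on the event that some true margin is negative, some action is chosen only finitely often.

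Hence, for some $k$ and $s$, the event $F$ that $k$ is never chosen after date $s$ has positive probability. On $F$, the history depends on $\theta_k$ only through finitely many Gaussian signals. Therefore whether $\mathbb P(F\mid\theta)>0$ does not depend on $\theta_k$, and $\mathbb P(F,\ \theta_k\ge1-\bar\lambda/2)>0$. On this event, the law of large numbers shows that a positive fraction of agents lose a fixed amount. Fatou's lemma gives linear regret.

**Part 3.** Let $n$ be the length of the silence. By Part 2 we may assume that $n$ exceeds a large constant. The silence costs at least $c\min\{n,T\}$.

Afterwards, the posterior density is within constant factors of a product of truncated Gaussians. So $\mu_{lt}$ is within $C/\sqrt{N_l(t)}$ of the projection of $\hat\theta_l$ onto $[0,1]$.

Consider states in which $\theta_1\ge(1+\bar\lambda)/2$, action 1 leads by at least $\bar\lambda/2$, and $\sqrt n\,y_2(\theta)\in[1,2]$. They have prior probability at least $c/\sqrt n$. Choose $c_1$ small, then $C_1$ large, then $C_2$ larger still. In each such state, the following hold together with probability at least $c$:

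- Actions 1 and 2 each have at least $c_1n$ signals at date $n$.
- The sample mean of action 1 stays above $\theta_1-C_1/\sqrt n$ at all sample sizes of at least $c_1n$.
- At date $n$, $\hat\theta_2\le\theta_2-C_2/\sqrt n$.

This follows from static balance, the maximal inequality for sample means, and the independence of signals from choices made during the silence.

On this event, induction shows that $\mu_{2t}+\bar\lambda<\mu_{1t}$ for all $t\ge n$. Action 2 is never chosen again, and Lemmas 1(i) and 2(ii) give $\ell_t\ge cn^{-3/2}$. Therefore
$$
R_T\ge c\min\{n,T\}+c\,(T-n)_+/n^2\ge cT^{1/3}.\qquad∎
$$
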